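# Schrödinger divergence on fractals by counting digits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Lucà and Rogers on the divergence of Schrödinger solutions on sets of positive Hausdorff measure. The theorem contains Bourgain's necessary condition $s\ge \frac{n}{2(n+1)}$ in Carleson's problem. The only arithmetic in the proof is the base-$q$ expansion of an integer, and the only oscillatory estimate is the boundedness of the Fresnel integral. The datum and the divergence set are explicit. A small modification gives the later exponents of Lucà–Ponce-Vanegas and Eceizabarrena–Ponce-Vanegas.

## 1. Introduction

Let $u$ solve $i\partial_tu+\Delta u=0$ on $\mathbb R^n\times\mathbb R$ with $u(\cdot,0)=u_0\in H^s(\mathbb R^n)$, and put
$$
s_n(\alpha)=\frac{n}{2(n+1)}+\frac{n-1}{2(n+1)}(n-\alpha).
$$
We prove the main theorem of Lucà and Rogers [LR2] in the following form.

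**Theorem 1.** *Let $\frac{3n+1}{4}\le\alpha\le n$ and $s<s_n(\alpha)$. There are $u_0\in H^s(\mathbb R^n)$ and a compact set $E$ with $\mathcal H^\alpha(E)>0$ such that $u$ is continuous on $\mathbb R^n\times(0,\infty)$ and*
$$
\limsup_{t\to0^+}|u(x,t)|=\infty\qquad\text{for every }x\in E .
$$

### Previous results and proofs

For $\alpha=n$, the necessity of $s\ge s_n(n)$ for almost everywhere convergence is due to Dahlberg and Kenig [DK] when $n=1$, and to Bourgain [B] in general; see also [P]. The threshold is sharp [C, DGL, DZ]. For $\alpha<n$, the proofs I know are the following.

* **Lucà and Rogers [LR2]** choose a Galilean boost using a quantitative ergodic lemma from [LR1]. They prevent interference between scales by deleting exceptional sets. They measure the resulting limsup set with a quasi-lattice lemma, Falconer's density theorem and a slicing theorem.
* **Lucà and Ponce-Vanegas [LP]** reach the range $n/2<\alpha\le n$. They use complete and incomplete Gauss sums and Falconer's theorem.
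* **Eceizabarrena and Ponce-Vanegas [EP]** improve the exponent when $n\ge4$. They use Gauss sums, the intermediate space trick of [DKWZ] and a mass transference principle. Their lower bounds are the best known; see the account in [D].

Recently Harris [H] replaced the ergodic lemma by a Fourier-energy version of Marstrand's projection theorem. This gives lower bounds for fractal maximal inequalities and, with Stein's maximal principle, Bourgain's condition. As he notes, such bounds do not automatically give divergence sets when $\alpha<n$.

### What is new

The contribution is the proof; the exponents are known. The proof occupies Section 2, treats $\alpha=n$ and $\alpha<n$ together, and uses none of the tools above. There are three simplifications.

1. **An explicit boost.** We use the vector $\theta=(q^{-1},q^{-2},\dots,q^{-(n-1)})$. The $l$-th coordinate of $k\theta$ modulo 1 displays the $l$-th base-$q$ digit of $k$. So any $q^{n-1}$ consecutive multiples of $\theta$ visit every cell of the grid of mesh $1/q$ on the torus. This replaces the ergodic lemma, the Gauss sums and the projection theorem.
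2. **A nested set.** The same points are bad at every scale. They form a tree of dyadic cubes, and positive Hausdorff measure follows by counting the cubes.
3. **No interference analysis.** The scales are so sparse that one sup-norm bound separates them. The same bound makes $u$ continuous for $t>0$, so no exceptional sets occur.

Section 4, which is not needed for Theorem 1, obtains the exponents of [LP] and [EP] in the same way.

### Credit

Apart from the choice of $\theta$, the single-scale function is that of [LR2]. It is a Dahlberg–Kenig packet times a boosted copy of the comb of [BBCRV], and the product structure goes back to [B]. For $n=2$ the boost in [LR2] is already elementary. The packet is also used to separate scales in [LP, EP], there by non-stationary phase.

The vector $\theta$ is the classical Kronecker substitution, and Step 3 below is the classical mass distribution argument for sets with prescribed digits. On the torus, recent counterexamples use cosets of lattices as frequency sets [CGZ, GT], and [GT] also uses a nested divergence set.

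## 2. Proof of Theorem 1

Put $d=n-1$ and write $x=(x_0,x_1,\dots,x_d)$. If $n=1$, only $x_0$ is present. Let $e(z)=e^{2\pi iz}$ and
$$
U_tf(x)=\int_{\mathbb R^n}\widehat f(\xi)\,e(x\cdot\xi-t|\xi|^2)\,d\xi ,
$$
so that $u(\cdot,t)=U_{2\pi t}u_0$. Dyadic cubes are half-open. We may assume $s\ge0$.

**Parameters.** For $\beta\in[\frac34,1]$ let $a=\frac{d\beta+3/2}{d+2}$. Then $\frac34\le a\le\beta$ and
$$
\tfrac14+\tfrac d2(1-a)=s_n(1+d\beta).
$$
If $\alpha=n$, take $\beta=1$. Otherwise take a rational $\beta$ slightly larger than $\frac{\alpha-1}{d}\in[\frac34,1)$. In both cases there is an integer $M\ge2$ such that $aM$ and $\beta M$ are integers and
$$
s<\tfrac14+\tfrac d2(1-a),\qquad d(1-\beta)\frac{M}{M-1}\le n-\alpha. \tag{1}
$$
Our scales are $R_j=2^{M^j}$ for $j\ge1$.

### Step 1. The function at one scale

Fix $R=R_j$ and set
$$
A=R^a,\qquad q=R^{\beta-a},\qquad \theta=(q^{-1},\dots,q^{-d}),\qquad v=(R,A\theta).
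$$
Then $q$ is a positive integer, and
$$
Aq=R^\beta,\qquad q^dR/A^2=R^{-1/2}. \tag{2}
$$
With $c=\frac1{30n}$, define $f=f_j$ by
$$
J=\big(A\mathbb Z\cap[0,cR]\big)+[0,c],\qquad \Omega=[0,c\sqrt R]\times J^d,\qquad \widehat f=\frac{\mathbf 1_{v/2+\Omega}}{|\Omega|}.
$$
Translating $\xi$ by $v/2$ gives
$$
|U_tf(x)|=\Big|\frac1{|\Omega|}\int_\Omega e(z\cdot\xi-t|\xi|^2)\,d\xi\Big|,\qquad z=x-tv. \tag{3}
$$
With $C$ independent of $R$ and of $t>0$, we have
$$
\|f\|_{H^s}\le CR^{\,s-\frac14-\frac d2(1-a)},\qquad \|U_tf\|_\infty\le\min\big\{1,\;C(Rt)^{-1/2}\big\}. \tag{4}
$$
The first bound holds because $\|f\|_2=|\Omega|^{-1/2}$, $|J|\ge c^2R/A$, and $|\xi|\le CR$ on the support of $\widehat f$.

For the second, note that (3) is a product of $n$ averages, each of modulus at most 1. The Fresnel integral $\int_0^Xe(y^2)\,dy$ is bounded in $X$. Completing the square therefore bounds the integral in $\xi_0$ by $Ct^{-1/2}$, and the average in $\xi_0$ by $C(Rt)^{-1/2}$.

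### Step 2. Where it is large

**Lemma.** *Every dyadic cube $Q\subset[0,1)^d$ of side $R^{-\beta}$ contains a dyadic cube $Q^*$ of side $R^{-1}$ with the following property. For each $x\in[1,2]\times\overline{Q^*}$ there is $t\in[1/R,3/R]$ with $|U_tf(x)|\ge\frac12$.*

*Proof.* *Choice of $Q^*$.* By (2), the cube $AQ$ is an integer translate of $\prod_{l=1}^d\big[\frac{k_l}q,\frac{k_l+1}q\big)$ for some digits $k_l\in\{0,\dots,q-1\}$. Call an integer $k$ *admissible* if
$$
k\equiv k_1+k_2q+\dots+k_dq^{d-1}\pmod{q^d}.
$$
For every admissible $k$, the fractional part of $k\theta_l=k/q^l$ is
$$
\frac{k_l}q+\frac{k_{l-1}}{q^2}+\dots+\frac{k_1}{q^l}\in\Big[\frac{k_l}q,\frac{k_l+1}q\Big).
$$
Hence there is a point $w\in Q$ such that $Aw-k\theta\in\mathbb Z^d$ for all admissible $k$. Let $Q^*$ be the dyadic cube of side $R^{-1}$ containing $w$.

*Choice of $t$.* Let $x\in[1,2]\times\overline{Q^*}$. By (2), the numbers $Rk/A^2$ with $k$ admissible form an arithmetic progression of step $R^{-1/2}$. Choose the least admissible $k$ with $Rk/A^2\ge x_0$, and put $t=k/A^2$. Then
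$$
|x_0-Rt|\le R^{-1/2},\qquad 1\le Rt\le3. \tag{5}
$$

*The phase.* Let $p=Aw-k\theta\in\mathbb Z^d$. The point $z=x-tv$ satisfies $|z_0|\le R^{-1/2}$ and, for $1\le l\le d$,
$$
z_l=\frac{p_l}{A}+(x_l-w_l),\qquad |x_l-w_l|\le \frac1R,\qquad |z_l|\le3.
$$
The last bound holds because $x_l\in[0,1]$ and $tA\theta_l\in[0,3]$.

Let $\xi\in\Omega$. Then $|z_0\xi_0-t\xi_0^2|\le c+3c^2\le 5c$. For $l\ge1$, write $\xi_l=Ah+\eta$ with $h\in\mathbb Z$, $0\le Ah\le cR$ and $0\le\eta\le c$. Then
$$
z_l\xi_l-t\xi_l^2=(p_lh-kh^2)+(x_l-w_l)Ah+z_l\eta-t\eta(2Ah+\eta).
$$
The first term is an integer, and the others have total size at most $c+3c+9c^2\le5c$. So the phase in (3) is always within $5nc=\frac16$ of an integer. The integrand therefore has real part at least $\cos\frac\pi3=\frac12$. $\square$

### Step 3. The set $E$

We define families $\mathcal C_i$ of dyadic cubes of side $2^{-i}$ in $\mathbb R^n$. The family $\mathcal C_0$ consists of the single cube $[1,2)\times[0,1)^d$. Let $S$ be the set of integers in the disjoint intervals $(\beta M^j,M^j]$, $j\ge1$. To form $\mathcal C_i$, bisect each cube of $\mathcal C_{i-1}$ in every coordinate.

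* If $i\notin S$, keep all $2^n$ children.
* If $\beta M^j<i\le M^j$, keep only the two children $I\times P$ with $P\supset Q^*$. Here $Q\subset\mathbb R^d$ is the ancestor of $P$ of side $R_j^{-\beta}$, and $Q^*$ is given by the Lemma at scale $R_j$.

Let $E=\bigcap_i\overline{\bigcup\mathcal C_i}$. This set is compact, and by the Lemma,
$$
\text{for all }x\in E\text{ and }j\ge1\text{ there is }t_j\in[1/R_j,3/R_j]\text{ with }|U_{t_j}f_j(x)|\ge\tfrac12. \tag{6}
$$

The proportion $\#(S\cap[1,i])/i$ can rise only at steps in $S$, and can fall only at the other steps. So it is bounded by its supremum over the values $i=M^j$, which is at most $(1-\beta)\frac M{M-1}$. By (1),
$$
\#\mathcal C_i=2^{\,ni-d\,\#(S\cap[1,i])}\ge2^{\alpha i}. \tag{7}
$$

Now cover $E$ by finitely many nonempty open sets $V$ of diameter at most 1. If $2^{-i-1}<\operatorname{diam}V\le2^{-i}$, then $V$ meets the closures of at most $3^n$ cubes of $\mathcal C_i$. By (7), these make up a proportion at most $6^n(\operatorname{diam}V)^\alpha$ of $\mathcal C_i$. The same bound on the proportion holds in all later generations, because the cubes of $\mathcal C_i$ have equally many descendants.

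The closure of every cube of every generation meets $E$, and hence meets some $V$. Looking at a late enough generation gives $1\le6^n\sum_V(\operatorname{diam}V)^\alpha$. Thus $\mathcal H^\alpha(E)>0$.

### Step 4. The sum

Let
$$
u_0=\sum_{j\ge1}4^jf_j .
$$
By (1) and (4), this series converges in $H^s$. By (4), the series $\sum_j4^jU_tf_j(x)$ converges uniformly on $\mathbb R^n\times[t_0,\infty)$ for every $t_0>0$. Its sum is therefore a continuous representative of $U_tu_0(x)$ for $t>0$.

Let $x\in E$, and take $t_j$ from (6). For $i<j$ we use $|U_{t_j}f_i|\le1$. For $i>j$ we have $R_j\le R_i^{1/2}$, so (4) gives $|U_{t_j}f_i|\le C(R_j/R_i)^{1/2}\le CR_i^{-1/4}$. Hence
$$
|U_{t_j}u_0(x)|\ \ge\ \frac{4^j}2-\sum_{i<j}4^i-C\sum_{i>j}4^iR_i^{-1/4}\ \ge\ \frac{4^j}6-C',
$$
with $C'$ independent of $j$. Since $t_j\to0$, Theorem 1 is proved. $\blacksquare$

## 3. Two remarks

**The pointwise meaning of the solution.** In [LR2, LP] the solution is defined by inserting a cutoff $\prod_l\psi(\xi_l/N)$ in the Fourier integral and letting $N\to\infty$ pointwise. For our datum this limit exists for every $x$ and every $t>0$, and it equals the continuous representative used above.

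Indeed, let $\psi$ be integrable, of bounded variation, and continuous at $0$ with $\psi(0)=1$. This covers smooth, sharp and Gaussian cutoffs. The cutoff preserves the product structure of (3). One integration by parts in $\xi_0$ shows that the bound $C(Rt)^{-1/2}$ in (4) persists, uniformly in $N$. Dominated convergence in the sum over $j$ proves the claim.

**Divergence everywhere.** If $\alpha=n$, then $S$ is empty and $E$ is the whole cube $[1,2]\times[0,1]^d$. Replace $f_j$ by $f_j(\cdot-y_j)$, where the sequence $(y_j)$ lists each point of $\mathbb Z^n$ infinitely often. The bounds (4) are unchanged, and every $x$ lies in $E+y_j$ for infinitely many $j$. So for $s<\frac n{2(n+1)}$, Step 4 gives $u_0\in H^s$ with $\limsup_{t\to0^+}|u(x,t)|=\infty$ at every $x\in\mathbb R^n$.

## 4. The later exponents

Prescribing a few more digits gives the following result. We write $y_+=\max\{y,0\}$.

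**Theorem 2.** *Write $n=1+d+m$ with integers $d\ge1$ and $m\ge0$. Let $\frac1{2(d+2)}\le\sigma\le\frac12$, $0\le\tau\le\frac12$ and $0<\alpha<n$. Suppose that*
$$
D:=\max\Big\{(d+2)\sigma-\tfrac12+m\tau,\ \ (4\sigma-1)_++2m\tau\Big\}\le n-\alpha .
$$
*Then the conclusion of Theorem 1 holds for every $s<\frac14+\frac12(d\sigma+m\tau)$.*

*Proof.* The function $D$ is convex in $(\sigma,\tau)$ and vanishes at $(\frac1{2(d+2)},0)$. Moving slightly towards that point, we may assume that $D<n-\alpha$ and $\sigma,\tau<\frac12$. We may then also assume that $\sigma$ and $\tau$ are rational. Put
$$
a=1-\sigma,\qquad \beta=a+\tfrac1d\big(\tfrac12-2\sigma\big)_+,\qquad b=\min\{\tfrac12,1-2\sigma\},\qquad g=\tfrac12-\tau .
$$
Then $\frac12<a\le\beta\le1$, and $\varepsilon:=\min\{b,g\}$ is positive. Take a large even integer $M\ge1/\varepsilon$ such that $aM,\beta M,bM,gM$ are integers. For $r=M^j$ and $R=2^r$, define $A,q,\theta,J$ as in Step 1. In place of (2) we have $Aq=R^\beta$ and $q^dR/A^2=R^{-b}$.

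*The function.* Following the idea of [DKWZ, EP], we add a second comb. Let
$$
K=\big(R^g\mathbb Z\cap[0,c\sqrt R]\big)+[0,c],\qquad \Omega=[0,c\sqrt R]\times J^d\times K^m,\qquad v=(R,A\theta,0),
$$
and define $f$ as before. Since $|\Omega|\ge C^{-1}R^{1/2+d\sigma+m\tau}$, the norm $\|f\|_{H^s}$ is again bounded by a constant times a negative power of $R$. The second bound in (4) is unchanged.

*The set.* Build the tree from $[1,2)\times[0,1)^{n-1}$. At step $i$, keep both halves in each coordinate, with the following exceptions for each $r=M^j$.

* In $x_0$, keep only the lower half when $br<i\le r/2$.
* In $x_1,\dots,x_d$, keep only the halves leading to $Q^*$ when $\beta r<i\le r$. The cube $Q^*$ is chosen as in the proof of the Lemma.
* In each of the last $m$ coordinates, keep only the lower half when $gr<i\le r/2$.

These steps lie in $(\varepsilon M^j,M^j]$, so different scales do not overlap. It remains to check (6) and the bound $\#\mathcal C_i\ge2^{\alpha i}$, since the rest of Steps 3 and 4 then applies unchanged.

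*Proof of (6).* Let $x\in E$. If $\sigma\le\frac14$, then $b=\frac12$, and we choose $t$ as in the Lemma. If $\sigma>\frac14$, then $q=1$ and every integer is admissible. The first rule gives $x_0\in kR^{-b}+[0,R^{-1/2}]$ for an integer $k$ with $1\le kR^{-b}\le2$, and we take $t=k/A^2$.

In both cases (5) holds. As before, each of the first $d+1$ coordinates contributes a phase within $5c$ of an integer.

Each remaining coordinate has the form $y=pR^{-g}+\delta\in[0,1]$, with $p\in\mathbb Z$ and $0\le\delta\le R^{-1/2}$. For $\zeta=R^gh+\eta\in K$,
$$
|y\zeta-t\zeta^2-ph|\le\delta R^gh+y\eta+t\zeta^2\le c+c+12c^2\le5c .
$$
The total phase is again within $\frac16$ of an integer, which proves (6).

*The count.* Let $F(i)$ be the number of binary digits prescribed by the scale $R$ during the first $i$ steps, summed over all coordinates. Then $F(0)=0$ and
$$
F(r/2)=\tfrac r2\big[(4\sigma-1)_++2m\tau\big],\qquad F(r)=r\big[(d+2)\sigma-\tfrac12+m\tau\big].
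$$
Moreover, $F$ is convex on $[0,r/2]$, convex on $[r/2,r]$, and constant afterwards. Hence $F(i)\le D\min\{i,r\}$.

No digit is prescribed at steps $i\le\varepsilon M$. If $\varepsilon M^j<i\le\varepsilon M^{j+1}$, the number prescribed up to step $i$ by all scales together is at most
$$
Di+D\sum_{1\le j'<j}M^{j'}\le Di\Big(1+\frac2{\varepsilon M}\Big)\le(n-\alpha)i,
$$
provided $M$ is large. Thus $\#\mathcal C_i\ge2^{\alpha i}$. $\blacksquare$

Put $\gamma=n-\alpha>0$. Direct substitution shows that each choice below satisfies the hypotheses of Theorem 2, with $D=\gamma$, in the stated range.

| $\sigma$ | $m\tau$ | range | divergence for $s$ below |
|---|---|---|---|
| $\frac{2\gamma+1-m}{2(d+2)}$ | $\frac m2$ | $m\le\gamma\le\frac n2$ and $(d-2)\gamma\ge(m-1)d$ | $\frac{n+d\gamma}{2(d+2)}$ |
| $\frac{\gamma+1}{2(d+2)}$ | $\frac\gamma2$ | $\gamma\le\min\{m,\frac d2\}$ | $\frac{(d+1)(\gamma+1)}{2(d+2)}$ |
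| $\frac\gamma{2d}$ | $\frac{\gamma+1}2-\frac\gamma d$ | $\frac d2\le\gamma\le d$ and $(d-2)\gamma\le(m-1)d$ | $\frac12+\frac{(d-1)\gamma}{2d}$ |

For $m=0$, the first row applies to all $0<\gamma\le n/2$, and its exponent is $s_n(\alpha)$. So for $n\ge2$, Theorem 1 holds throughout $n/2\le\alpha\le n$, which contains the theorem of [LP]. For general $m$, the three rows give the exponents $s_{3,m}$, $s_{4,m}$ and $s_{5,m}$ from which the lower bound of [EP, Theorem 1.1] is assembled. We do not repeat their optimisation over $m$.
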